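\documentclass[superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Accretion of matter by a charged dilaton black hole with back-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical accretion of polytropic gas by a charged dilaton black hole is studied with the full Einstein--Maxwell--dilaton--Euler equations, assuming neither a steady flow nor a fixed metric. Dilute gas with a given energy per particle is supplied through an outer sphere. It is proved that a solution which starts near a static black hole with its transonic flow stays free of shocks and near this family while the mass grows. After a transient, the growth rate equals the steady energy flux up to a relative error $O(\rho_\infty M^2)$. The proof applies away from finitely many values of $a/M$, where $a$ is the dilaton parameter. No value is excluded for adiabatic index $\gamma\le4/3$, or for $\gamma\le5/3$ and $a\le5M/3$. In these cases, with a sphere that recedes in proportion to $M$, the growth is followed until $\rho_\infty M^2$ reaches a fixed constant, however small the initial mass is. It is also found that the steady rate is finite for every $a<2M$, contrary to a recently proposed constraint, and vanishes at extremality exactly when $\gamma>4/3$.
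\end{abstract}

\maketitle

\section{Introduction}
The theory of spherical accretion rests on the steady transonic flow of Bondi \cite{Bondi} and its relativistic version due to Michel \cite{Michel}. Moncrief proved the linear stability of this flow outside the sonic sphere \cite{Moncrief}. Its existence and uniqueness were established for static metrics close to Schwarzschild in \cite{CS}, and stiffer polytropes were treated in \cite{CMS}. For the charged dilaton black hole \cite{GM,GHS}, isothermal flows were studied in \cite{AAJ}, and a recent numerical survey is \cite{BC}. Jia, He, Wang, Han and Yang \cite{Jia} derived the critical-point conditions for this black hole and an approximate accretion rate for cold polytropic gas. Their rate diverges at $a=4M(2-\gamma)/[3(1+\gamma)]$, which they interpreted as an upper bound on the dilaton parameter $a$. In all these works the metric is fixed.

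A black hole that accretes must grow. The usual way to allow for this is to use the steady flux as a differential equation for the mass \cite{ZN,BDE04}. Self-gravity was included in \cite{Malec,Karkowski}, where approximate stationarity is an assumption, and nonlinear numerical evolutions were carried out in \cite{LGC}. The analytic work closest to ours is that of Babichev, Dokuchaev and Eroshenko \cite{BDE12}. They computed the first-order correction to the metric produced by a steady flow, which is valid while the accreted mass is much smaller than the initial mass. The recent analyses \cite{Ohashi,deCesare} are also perturbative. We know of no earlier proof that the coupled equations have solutions which follow the Bondi--Michel growth law while the mass changes by a finite fraction.

Here we prove this for the charged dilaton black hole, including the Schwarzschild case. We show that, after an exponentially decaying transient,
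\begin{equation}\label{law}
\frac{dM}{dv}=4\pi(\rho_\infty+p_\infty)M^2\,\Lambda\!\left(\frac{a}{2M}\right)\left[1+O(\rho_\infty M^2)\right],
\end{equation}
where $v$ is the advanced time and $\Lambda$ is given by equation (\ref{Lambda}). The estimate does not deteriorate as the mass increases by an arbitrarily large factor. The gas is supplied at a sphere of finite radius, and the flux through that sphere is not prescribed. We also determine the dependence of $\Lambda$ on $a$, which corrects the rate and the constraint of \cite{Jia}.

Section II gives the coupled equations. Section III treats the critical points and the steady flows. In Sect. IV we state and prove the theorem on the growing black hole, and obtain the state of the gas at its horizon. Section V discusses the results and their limits.

\section{BASIC EQUATIONS FOR ACCRETION}
We set Newton's constant and the speed of light to 1. The Lagrangian of the metric, the dilaton $\phi$ and the Maxwell field $\mathcal F$ is $[\mathcal R-2(\nabla\phi)^2-e^{-2\phi}\mathcal F^2]/16\pi$. The static black hole of mass $M$ and electric charge $Q$ is \cite{GM,GHS}
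\begin{equation}\label{static}
ds^2=-f\,dt^2+\frac{dr^2}{f}+R^2d\Omega^2,\qquad f=1-\frac{2M}{r},\qquad R^2=r(r-a),\qquad e^{2\phi}=e^{2\phi_0}\left(1-\frac ar\right),
\end{equation}
with $a=Q^2e^{2\phi_0}/M$. We take $\phi_0=0$ unless stated otherwise and write $b=a/2M\in[0,1)$. The areal radius of the horizon is $R_H=2M\sqrt{1-b}$.

For the evolving geometry we use ingoing null coordinates,
\begin{equation}\label{metric}
ds^2=-e^{2\beta}F\,dv^2+2e^{\beta}dv\,dR+R^2d\Omega^2,\qquad F=1-\frac{2\mu}{R},
\end{equation}
where $\beta$ and $\mu$ depend on $(v,R)$. The solution (\ref{static}) has this form for all $R>0$, with
\begin{equation}\label{staticB}
e^\beta=\frac{dr}{dR}=\frac{2R}{2r-a},\qquad F=e^{-2\beta}f,\qquad \phi=\phi_0-\operatorname{arsinh}\frac{a}{2R}.
\end{equation}

The gas is a neutral, isentropic perfect fluid, minimally coupled to the metric (\ref{metric}). Gauss's law then gives the electric field $Qe^{2\phi}/R^2$ with constant $Q$. We take $p=Kn^\gamma$ and $\rho=mn+p/\sigma$, where $\sigma=\gamma-1$ and $1<\gamma\le2$. Fix a reference state with number density $n_\infty$. In terms of the enthalpy $h=(\rho+p)/mn>1$, the density and the sound speed $c$ are
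\begin{equation}\label{eos}
N\equiv\frac{n}{n_\infty}=\left(\frac{h-1}{h_\infty-1}\right)^{1/\sigma},\qquad c^2=\frac{d\ln h}{d\ln N}=\sigma\left(1-\frac1h\right)<1.
\end{equation}
Write the four-velocity as $u^v=e^{\theta-\beta}$, $u^R=-e^{-\beta}V$, and let $W=-g(u,\partial_v)$. The normalization of $u$ gives
\begin{equation}\label{VW}
V=\tfrac12e^\beta\left(e^{-\theta}-Fe^\theta\right),\qquad W=\tfrac12e^\beta\left(e^{-\theta}+Fe^\theta\right).
\end{equation}
For radial isentropic flow, the Euler equations say that particles are conserved and that the one-form $hu$ is closed:
\begin{equation}\label{euler}
(R^2Ne^\theta)_v=(R^2NV)_R,\qquad (he^\theta)_v=-(hW)_R.
\end{equation}
Subscripts $v$ and $R$ on functions denote partial derivatives. With $\psi=(R\phi)_R$, the Einstein equations give the radial system
\begin{equation}\label{radial}
\begin{aligned}
\phi_R&=\frac{\psi-\phi}{R},\qquad \beta_R=R\phi_R^2+4\pi R(\rho+p)e^{2\theta},\\
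\mu_R&=\frac12R^2F\phi_R^2+\frac{Q^2e^{2\phi}}{2R^2}+4\pi R^2\left[(\rho+p)e^{\theta-\beta}W-p\right],
\end{aligned}
\end{equation}
and the flux equation
\begin{equation}\label{flux}
e^\beta\left(\mu_v-R^2F\phi_R\phi_v\right)=R^2\phi_v^2+4\pi R^2(\rho+p)VW.
\end{equation}
As in \cite{Christodoulou}, the scalar equation $\Box\phi=Q^2e^{2\phi}/R^4$ is a transport equation for $\psi$. With $\lambda_0=e^\beta F/2$ it reads
\begin{equation}\label{dilaton}
\psi_v+\lambda_0\psi_R=-(\psi-\phi)\,\partial_R\lambda_0+\frac{Q^2e^{\beta+2\phi}}{2R^3},\qquad
\partial_R\lambda_0=\frac{e^\beta}{2R}\left[1-F-\frac{Q^2e^{2\phi}}{R^2}-4\pi R^2(\rho-p)\right],
\end{equation}
where the second identity follows from (\ref{radial}).

It is enough to impose (\ref{flux}) at one radius for each $v$. To see this, let $E$ be the Einstein tensor minus $8\pi$ times the total energy-momentum tensor. It is divergence free by (\ref{euler}) and (\ref{dilaton}), and (\ref{radial}) gives $E^v{}_v=E^v{}_R=E^R{}_R=0$. The $R$ component of the divergence then shows that the angular components of $E$ vanish. The $v$ component gives $\partial_R(e^\beta R^2E^R{}_v)=0$, and $E^R{}_v=0$ is equation (\ref{flux}).

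Now divide the first equation of (\ref{euler}) by $R^2N$, multiply it by $\pm c$, and add the second divided by $h$. We find that the Riemann invariants $w_\pm=\theta\pm\int_{h_\infty}^h dh/(ch)$ are transported, with source terms, at the speeds
\begin{equation}\label{speeds}
\lambda_\pm=e^{-\theta}\,\frac{\pm cW-V}{1\pm c}=\frac{e^\beta}{2}\left(F-\frac{1\mp c}{1\pm c}\,e^{-2\theta}\right),\qquad \lambda_-<\lambda_+<\lambda_0.
\end{equation}
The sources contain only radial derivatives of the metric, which are eliminated by (\ref{radial}). Thus
\[
U=(U_0,U_+,U_-)=(\psi,w_+,w_-)
\]
obeys a diagonal hyperbolic system. Its coefficients depend smoothly on $R$, $U$ and $Y=(\phi,\beta,\mu/R)$, and $Y$ is recovered from $U$ by integrating (\ref{radial}).

\section{CONDITIONS FOR CRITICAL ACCRETION}
In this section we construct the steady test flows on the metric (\ref{static}) which the evolving solution will follow. The constants $\gamma$ and $h_\infty$ are fixed throughout.

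\subsection{Critical points and the steady rate}
For a steady inflow with $n\to n_\infty$ and $V\to0$ at infinity, equations (\ref{VW}) and (\ref{euler}) give $W^2=f+V^2$, $hW=h_\infty$ and $R^2NV=J$, with $J$ constant. Hence
\begin{equation}\label{Phi}
J^2=\Phi(r,W)\equiv R^4\,N(h_\infty/W)^2\,(W^2-f),\qquad 0<W<h_\infty.
\end{equation}
By (\ref{eos}), $\partial_W\Phi$ is a positive multiple of
\begin{equation}\label{S}
c^2W^2-V^2=f-S(W),\qquad S(W)=(1-\sigma)W^2+\sigma W^3/h_\infty.
\end{equation}
The function $S$ increases from $0$ to $h_\infty^2$ and has $S'>0$. So for $r>2M$, $\Phi$ rises from zero at $W=\sqrt f$ to a nondegenerate maximum $j(r)^2$ at the sonic value $W_s=S^{-1}(f)$, and then falls to zero at $W=h_\infty$. Every steady flow therefore has $J\le j(r)$ for all $r>2M$. A flow that is regular at the horizon is supersonic there, since $V=W$, and it is subsonic at infinity. It is thus sonic somewhere, and $J=\min j$. This is Bondi's principle of the maximal rate \cite{Bondi}.

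Along the sonic curve we use $W$ as the parameter:
\begin{equation}\label{sonic}
V^2=\sigma W^2\left(1-\frac{W}{h_\infty}\right),\qquad \xi\equiv\frac{2M}{r}=1-W^2+V^2,\qquad 0<W<W_\infty\equiv S^{-1}(1).
\end{equation}
Note that $1<W_\infty<h_\infty$. We obtain $J=M^2\Lambda(b)$, where
\begin{equation}\label{Lambda}
\Lambda(b)=\min_{0<W<W_\infty}\ \frac{4(1-b\xi)V}{\xi^2}\left[\frac{h_\infty-W}{(h_\infty-1)W}\right]^{1/\sigma}.
\end{equation}
Since $\partial_W\Phi=0$ on the sonic curve, we have $d\ln j/dr=(2r-a)/R^2-M/(r^2V^2)$. This is a positive multiple of
\begin{equation}\label{crit}
V^2-\frac{\xi(1-b\xi)}{2(2-b\xi)}=\frac{b\,\Pi_1-\Pi_0}{2(2-b\xi)},\qquad \Pi_1=\xi(\xi-2V^2),\qquad \Pi_0=\xi-4V^2.
\end{equation}
Its zeros are the critical points, in agreement with the conditions of \cite{Jia}. The polynomial $b\,\Pi_1-\Pi_0$ equals $b-1<0$ at $W=0$ and $4V^2>0$ at $W_\infty$, so the minimum in (\ref{Lambda}) is attained.

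We call $b$ \emph{regular} if the minimum of $j$ is attained at a single radius $r_c$ and $j''(r_c)>0$. Otherwise we call it \emph{exceptional}. The regular values form an open subset of $[0,1)$, on which $r_c/M$ is smooth.

For regular $b$, the flow is defined on $r>2M$ by
\[
\operatorname{sgn}(W-W_s)\sqrt{j^2-\Phi}=\operatorname{sgn}(r_c-r)\sqrt{j^2-J^2}.
\]
Both sides are smooth because both extrema are nondegenerate. The left side has positive $W$ derivative and range $(-j,j)$, so there is a unique solution $W$, smooth in $r$ and $b$. For $r>r_c$ we have $W<W_\infty$, so $N$ is bounded below, and $V\to0$, $W\to1$ at infinity. For $a<r\le2M$, $\Phi$ decreases strictly in $W$ to zero, and its supremum exceeds $J^2$. Indeed, the supremum is infinite for $r<2M$, and at $r=2M$ it is at least $j(2M^+)^2>J^2$ because $\Phi/R^4$ decreases with $f$. The implicit function theorem thus continues the supersonic branch smoothly to all $r>a$. The function $e^\theta=e^\beta/(W+V)$ is smooth too. Finally, $c^2W^2-V^2$ vanishes only at $r_c$, with positive derivative, because the right side above has a simple zero.

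\subsection{Regular values of the dilaton parameter}
The value $b=0$ is always regular. The cubic $\Pi_0$ changes sign in each of $(-\infty,0)$, $(0,W_\infty)$ and $(W_\infty,\infty)$, so it has a single, simple root in the middle interval. Moreover,
\begin{equation}\label{ranges}
b\text{ is regular if }\gamma\le\tfrac43,\quad\text{or if }\gamma\le\tfrac53\text{ and }b\le\tfrac56.
\end{equation}
To prove this, we show that in these ranges every critical point is a nondegenerate minimum of $j$, so that there is only one. Put $y=1/(2-b\xi)\in[\frac12,1)$. Since $S'=W(2+\sigma-3c^2)$, the $\xi$ derivative of the left side of (\ref{crit}) is $2/(2+\sigma-3c^2)-\frac12-y^2$. We need it to be positive, that is,
\begin{equation}\label{need}
2+\sigma-3c^2<\frac{4}{1+2y^2}.
\end{equation}
At a critical point $V^2=\xi(1-y)/2$. If $b\le b_*$, then $\xi\ge(2y-1)/(b_*y)$, and therefore
\[
c^2=\frac{\xi(1-y)}{2-\xi(1+y)}\ge\frac{(2y-1)(1-y)}{2b_*y-(2y-1)(1+y)}.
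\]
For $\sigma\le\frac13$ and $b_*=1$, this reduces (\ref{need}) to $(1-y)(6y-1-2y^2)>0$, which holds on $[\frac12,1)$. For $\sigma\le\frac23$ and $b_*=\frac56$, it reduces (\ref{need}) to $15-59y+62y^2-6y^3>0$. With $y=\frac12+d$ and $0\le d<\frac12$, this cubic is $\frac14-\frac32d+53d^2-6d^3\ge\frac14-\frac32d+50d^2>0$. This proves (\ref{ranges}).

For any $\gamma\in(1,2]$ there are only finitely many exceptional values. The polynomials $\Pi_1$ and $\Pi_0$ have degrees 6 and 3 and no common zero in $(0,W_\infty)$, and their Wronskian is a nonzero polynomial. A degenerate minimum is a zero of the Wronskian and determines $b=\Pi_0/\Pi_1$, so it occurs for finitely many $b$. Next, let $\xi$ and $\xi'$ be minimizers for $b$ and $b'$. Multiplying the two inequalities that express minimality in (\ref{Lambda}) gives $(b'-b)(\xi'-\xi)\ge0$. The open intervals between two minimizers are thus disjoint for different values of $b$. By Rolle's theorem applied to $\Pi_0/\Pi_1$, each contains a zero of $\Pi_1$ or of the Wronskian. Hence there are finitely many of them.

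\subsection{Dependence of the rate on the dilaton parameter}
Equation (\ref{Lambda}) is a minimum of decreasing affine functions of $b$, with $0<\xi<1$. So $\Lambda$ is concave and strictly decreasing, and
\begin{equation}\label{bounds}
(1-b)\Lambda(0)\le\Lambda(b)\le\Lambda(0).
\end{equation}
The rate never diverges. The bound proposed in \cite{Jia} lies below $a=2M/3$, well inside the range (\ref{ranges}) where a smooth transonic flow exists, so it is not a restriction on $a$. The discrepancy appears in the Bernoulli equation at the critical point used there. At $a=0$ it contains the factor $(1+4c^2)/(1+2c^2)$, whereas (\ref{crit}) gives $W^{-2}=1+3c^2$.

As $b\to1$, the function minimized in (\ref{Lambda}) stays bounded away from zero for $W\ge1$. For $W\le1$ it lies between two constant multiples of $[1-b+S(W)]W^{1-1/\sigma}$. If $\sigma<1$, then $S$ is comparable to $W^2$, and for $\sigma>\frac13$ the minimum occurs where $W^2$ is comparable to $1-b$. If $\sigma=1$, the infimum of this expression is $1-b$. Thus, up to positive constant factors,
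\begin{equation}\label{extremal}
\Lambda(b)\asymp\begin{cases}1,&1<\gamma\le4/3,\\[2pt] (1-b)^{(3\gamma-4)/(2\gamma-2)},&4/3<\gamma\le2.\end{cases}
\end{equation}

Exceptional values do occur for cold gas with $4/3<\gamma<5/3$. At $h_\infty=1$ we have
\[
\Pi_0=(1-W)(1+W-3\sigma W^2),\qquad \Pi_1=(1-W)^2\left[(1+W)^2-\sigma^2W^4\right],
\]
so $\Pi_0>\Pi_1>0$ at some $W_1<1$. This persists for $h_\infty$ near 1, and then $W_1$ is not critical for any $b\in[0,1)$. The minimizer lies above $W_1$ at $b=0$. It lies below $W_1$ for $b$ near 1, because $\Lambda\to0$. A minimizer that was unique for every $b$ would be continuous, so at some $b$ the sonic point jumps inward.

\section{THE POLYTROPIC SOLUTION WITH BACK-REACTION}
We now return to the full equations of Sect. II.

\subsection{Growth of the black hole}
The gas is supplied at a sphere $R=L$, where $L$ is either a constant or a constant multiple of $M$. The mass $M(v)$ is an unknown. A bar denotes the static solution (\ref{staticB}) and its steady flow, at the current mass $M(v)$ and the fixed charge $Q$. The boundary conditions are
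\begin{equation}\label{bc}
Y=\bar Y,\qquad hW=h_\infty\qquad\text{at }R=L.
\end{equation}
The condition on $\mu$ defines $M(v)$, and the condition on $\beta$ normalizes $v$. The condition on $\phi$ gives the dilaton the boundary value of the static solution with $\phi_0=0$. The last condition fixes the energy per particle of the supplied gas.

We solve the equations for $\frac34R_H\le R\le L$, in the dimensionless variables
\begin{equation}
x=\frac RL,\qquad \tau=\int_0^v\frac{dv}{L},\qquad \ell=\frac LM,\qquad q=(b,\ell),\qquad \epsilon=mn_\infty M^2,\qquad z=U-\bar U.
\end{equation}
From now on a prime denotes $\partial_x$ and a dot denotes $d/dv$. The domain is $x_{\rm in}\le x\le1$ with $x_{\rm in}=3\sqrt{1-b}/2\ell$. We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the $C^0$ and $C^1$ norms on it. The equations take the form
\begin{equation}\label{system}
\mathcal D_iU_i=G_i(x,Y,U,q,\epsilon),\qquad Y'=H(x,Y,U,q,\epsilon),\qquad \mathcal D_i=\partial_\tau+(\lambda_i-x\dot L)\partial_x,
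\end{equation}
with smooth $G_i$ and $H$. The pair $(\bar U,\bar Y)$ depends only on $x$ and $q$, and it solves (\ref{system}) when $\epsilon=0$ and $M$ is constant. For small $z$ and $\epsilon$, Gronwall's inequality for the radial system gives
\begin{equation}\label{Yest}
\|Y-\bar Y\|_1\le C(\|z\|_0+\epsilon).
\end{equation}

The equation for $M$ is (\ref{flux}) at $R=L$. To evaluate it we need a form of the first law. Linearize the equation for $\mu$ in (\ref{radial}) about the static solution, with $\epsilon=0$ and $Q$ fixed. Using $\beta_R=R\phi_R^2$ and the static dilaton equation $(R^2e^\beta F\phi_R)_R=Q^2e^{\beta+2\phi}/R^2$, we find that
\begin{equation}\label{C}
\mathcal C=e^\beta\left(\delta\mu-R^2F\phi_R\,\delta\phi\right)
\end{equation}
does not depend on $R$. For a variation within the family (\ref{static}), we evaluate it at the horizon. There $\delta\mu=\frac12R_HF_R\,\delta R_H$ and $e^\beta F_R=1/2M$, so
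\begin{equation}\label{firstlaw}
\mathcal C=\frac{\delta(R_H^2)}{8M}=\delta M-\frac a2\,\delta\phi_0.
\end{equation}

Differentiating (\ref{bc}) along the boundary gives $Y_v=\dot M\,\partial_M\bar Y-\dot L\,(Y-\bar Y)_R$, with $\partial_M$ taken at fixed $R$ and $Q$. Here $\dot L$ is $0$ or $\ell\dot M$. We insert this into (\ref{flux}) and use (\ref{radial}) and (\ref{firstlaw}):
\[
\left[1+O(|z|+\epsilon)\right]\dot M+O(1)\,\dot M^2=4\pi h_\infty\epsilon\,\ell^2NV\qquad\text{at }x=1.
\]
The coefficients are smooth functions of $q$, $\epsilon$ and $z(\tau,1)$, and $\ell^2NV=\Lambda(b)$ when $z=0$. We always take the root that vanishes with $\epsilon$. It is a smooth function of the same arguments, of the form
\begin{equation}\label{Mdot}
\dot M=4\pi h_\infty\Lambda(b)\,\epsilon\,\left[1+O(|z(\tau,1)|+\epsilon)\right].
\end{equation}

Initial data consist of $M_0$ and $U(0,\cdot)\in C^1$. We call them compatible if the condition $hW=h_\infty$ and its first time derivative, computed from the equations, hold at $\tau=0$, $x=1$. One example is the steady profile with a suitable $O(\epsilon)$ multiple of $x-1$ added to $w_-$. Any small $C^1$ perturbation vanishing near $x=1$ may be added to it.

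\medskip
\noindent\textbf{Theorem.} \emph{Fix $1<\gamma\le2$ and $h_\infty>1$. Let $\mathcal K=[b_1,b_0]\times[\ell_1,\ell_0]$ be a rectangle on which $b$ is regular and the sphere $R=L$ lies outside the sonic sphere. There are positive constants $\epsilon_*$, $\nu$ and $C$, depending only on $\gamma$, $h_\infty$ and $\mathcal K$, with the following property. Take compatible data with $q\in\mathcal K$, $0<\epsilon<\epsilon_*$ and $d_0\equiv\|z(0)\|_1\le\epsilon_*$. Then the problem (\ref{bc}), (\ref{system}), (\ref{Mdot}) has a unique $C^1$ solution up to the finite time at which $\epsilon$ reaches $\epsilon_*$ or $q$ leaves $\mathcal K$. It solves all the Einstein--Maxwell--dilaton--Euler equations. With $\varpi=d_0e^{-\nu\tau}+\epsilon$, it satisfies}
\begin{gather}
\|U-\bar U\|_1+\|Y-\bar Y\|_1\le C\varpi,\label{T1}\\
\left|\frac{\dot M}{4\pi(\rho_\infty+p_\infty)M^2\Lambda(Q^2/2M^2)}-1\right|\le C\varpi,\label{T2}\\
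\left|\,v-\int_{M_0}^{M(v)}\frac{d\hat M}{4\pi(\rho_\infty+p_\infty)\hat M^2\Lambda(Q^2/2\hat M^2)}\right|\le CM(v).\label{T3}
\end{gather}

Suppose that $L$ is proportional to $M$ and that the initial value $b_0$ lies in one of the ranges (\ref{ranges}). Then we may take $b_1=0$, with any $\ell$ large enough to enclose the sonic sphere for $0\le b\le b_0$, and $q$ never leaves $\mathcal K$. The theorem follows the black hole up to $M=(\epsilon_*/mn_\infty)^{1/2}$, whatever the initial mass. For $Q=0$ and $\psi=0$ it is a theorem about the Einstein--Euler equations, valid for all $1<\gamma\le2$. Equation (\ref{T3}) then becomes the familiar growth law \cite{ZN,BDE04} with an error bound,
\begin{equation}
\frac1{M_0}-\frac1{M}=4\pi(\rho_\infty+p_\infty)\Lambda(0)\left[v+O(M)\right].
\end{equation}

We prove the theorem in the next two subsections. All constants are uniform on $\mathcal K$.

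\subsection{A decaying energy for sound and dilaton waves}
Freeze $q$, set $\epsilon=0$, and choose units with $L=1$, so that $(\tau,x)=(v,R)$. Linearizing (\ref{system}) and (\ref{bc}) gives an equation $z_\tau=\mathcal L_qz$, with $\delta Y=0$ and $\delta(hW)=0$ at $x=1$. In this subsection we omit the bars on coefficients. We will show that the dilaton and the gas each lead to a system
\begin{equation}\label{wave}
Z_\tau=X',\qquad (DZ-AX)_\tau+(DX+PZ)'=0,\qquad X|_{x=1}=0.
\end{equation}
In both cases $A\ge0$, $D>0$ and $\Delta\equiv D^2+AP>0$, and $P$ has a single zero, which is interior and has $P'>0$.

\emph{The dilaton.} At $\epsilon=0$ the gas does not enter (\ref{radial}) or (\ref{dilaton}). The boundary condition gives $\mathcal C=0$, so $\delta\mu=R^2F\phi_R\delta\phi$. Equation (\ref{dilaton}) expresses $\psi_v$ as $e^\beta$ times a quantity that does not contain $\beta$ and vanishes on the background, so $\delta\beta$ drops out. Multiplying its linearization by $2R$, we obtain
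\begin{equation}\label{master}
(R^2\delta\phi')_\tau+\left(R^2\delta\phi_\tau+R^2e^\beta F\,\delta\phi'\right)'=\mathcal V\,\delta\phi,
\end{equation}
with a smooth potential $\mathcal V$.

We remove the potential with a positive static solution. Vary (\ref{static}) at fixed $Q$ with $\delta\phi_0=1$ and $\delta M=a/2$. This variation has $\mathcal C=0$ by (\ref{firstlaw}), so it solves (\ref{master}). It has $\delta a=a(2-b)$, and by (\ref{staticB}) its dilaton component is
\begin{equation}
\zeta=1-\frac{a(2-b)}{\sqrt{4R^2+a^2}}.
\end{equation}
This is positive when $4R^2>b^2(3-b)R_H^2$. Since $b^2(3-b)<2$, it is positive for $R\ge\frac34R_H$. Put $\chi=\delta\phi/\zeta$, $X=\chi_\tau$ and $Z=\chi'$. Multiplying (\ref{master}) by $\zeta$ gives (\ref{wave}) with
\begin{equation}
(A,D,P)=\zeta^2R^2\,(0,\ 1,\ e^\beta F).
\end{equation}
The zero of $P$ is the horizon. Since $z_0=(R\zeta\chi)'$ and $\chi(1)=0$, the $L^2$ norms of $Z$ and $z_0$ are equivalent.

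\emph{The gas.} First hold the metric fixed. Put $X=-\delta(hW)$ and $Z=\delta(he^\theta)$. Using $\partial_\theta V=-W$ and $\partial_\theta W=-V$, we find
\[
(V+W)\,\delta h=Ve^{-\theta}Z-X,\qquad h(V+W)\,\delta\theta=We^{-\theta}Z+X.
\]
So $(X,Z)$ is an invertible linear function of $(z_+,z_-)$ at each point. The linearization of (\ref{euler}) is (\ref{wave}) with
\begin{equation}
(A,D,P)=\frac{R^2N}{hc^2(V+W)}\left(e^\theta(1-c^2),\ V+c^2W,\ e^{-\theta}(c^2W^2-V^2)\right).
\end{equation}
Here $\Delta=(R^2N/hc)^2$, and the zero of $P$ is the sonic point. This is the radial part of Moncrief's wave equation \cite{Moncrief}.

\emph{The energy.} We combine the red-shift multiplier of \cite{DR} with an exponential weight of the kind used for one-dimensional hyperbolic systems \cite{BastinCoron}. Multiplying the second equation of (\ref{wave}) by $2X$ and by $2Z$, and using the first, gives
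\begin{equation}\label{identities}
\begin{aligned}
(AX^2+PZ^2)_\tau&=\left[2X(DX+PZ)\right]',\\
\left[2Z(DZ-AX)\right]_\tau&=-(AX^2+PZ^2)'+A'X^2-2D'XZ-P'Z^2.
\end{aligned}
\end{equation}
For a constant $k>0$, define two weights by
\begin{equation}
\omega'=-kP\omega,\quad \omega(1)=1;\qquad s'=k(D+Ps),\quad s(x_{\rm in})=-\frac{D}{P}\Big|_{x_{\rm in}}>0.
\end{equation}
Then $(\omega s)'=kD\omega$, so both weights are positive. Adding the identities (\ref{identities}) with the factors $\omega s$ and $\omega$, we get $\mathfrak e_\tau=\mathfrak f'-\omega\mathcal Q$, where
\begin{align}
\mathfrak e&=\frac{\omega}{s}\left[A(sX-Z)^2+\Gamma Z^2\right],\qquad \Gamma=Ps^2+2Ds-A,\nonumber\\
\mathfrak f&=\omega\left[2sX(DX+PZ)-AX^2-PZ^2\right],\label{energy}\\
\mathcal Q(X,Z)&=k\left[(DX+PZ)^2+\Delta X^2\right]-A'X^2+2D'XZ+P'Z^2.\nonumber
\end{align}

Each term has the sign we need. On the circle $X^2+Z^2=1$, the coefficient of $k$ in $\mathcal Q$ is nonnegative and vanishes only where $X=P=0$. There the remainder is $P'>0$. By compactness, $\mathcal Q$ is uniformly positive definite for one large $k$, which we now fix. Next, $(D+Ps)^2=\Delta+P\Gamma$ implies
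\[
(\omega\Gamma)'=\omega\,\mathcal Q(1,s)>0.
\]
Since $\Gamma=-\Delta/P>0$ at $x_{\rm in}$, we have $\Gamma>0$ everywhere. Finally,
\[
\mathfrak f(1)=-\omega PZ^2\le0,\qquad \mathfrak f(x_{\rm in})=\frac{\omega}{|P|}\left[(DX+PZ)^2+\Delta X^2\right]\ge0.
\]
Hence $\frac{d}{d\tau}\int\mathfrak e\,dx\le-C^{-1}\int(X^2+Z^2)\,dx$. The integral of $\mathfrak e$ is equivalent to $\|z_0\|^2_{L^2}$ for the dilaton, and to $\|(z_+,z_-)\|^2_{L^2}$ for the gas.

The perturbation of the metric adds to the gas equations a source that is linear in $\delta Y$ and $\delta Y'$. By (\ref{radial}), its $L^2$ norm is at most $C\|z_0\|_{L^2}$. We absorb its contribution by adding a large multiple of the dilaton energy to the gas energy. The result is a symmetric bilinear form $\mathcal E_q$, with coefficients smooth in $q$, such that for some $\nu>0$
\begin{equation}\label{lyap}
C^{-1}\|z\|_{L^2}^2\le\mathcal E_q(z,z)\le C\|z\|_{L^2}^2,\qquad \mathcal E_q(z,\mathcal L_qz)\le-2\nu\,\mathcal E_q(z,z).
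\end{equation}
The calculation involves only one instant of time, with $z_\tau$ read as $\mathcal L_qz$. So (\ref{lyap}) holds for every $z\in C^1$ that satisfies the linearized boundary condition.

\subsection{Nonlinear estimates}
\emph{Local existence.} For small $z$ and $\epsilon$, all three speeds are negative at $x_{\rm in}$, since $F<0$ there. Also $x_{\rm in}$ does not decrease, because $\dot M>0$. No inner boundary condition is needed, and for a short time we may solve on a fixed interval and then restrict. At $x=1$ we have $\bar\lambda_-<0<\bar\lambda_+<\bar\lambda_0$, so only $w_-$ is incoming. Since $\partial(hW)/\partial w_-=-h(cW+V)/2\ne0$, the last condition in (\ref{bc}) is equivalent to
\begin{equation}\label{bcz}
z_-=B(z_+,q)\quad\text{at }x=1,\qquad B(0,q)=0,
\end{equation}
with $B$ smooth.

The classical iteration along characteristics \cite{LiYu,Bressan} now applies. Given an iterate $(U,M)$, we compute $Y$ from the radial system and $\dot M$, $\dot L$ from (\ref{Mdot}). These maps preserve $C^1$ bounds and equicontinuity of first derivatives, and they are Lipschitz in $C^0$, just as local coefficients are. We then integrate for the new $M$, solve the linear transport equations for $\psi$ and $w_+$, and solve the one for $w_-$ using (\ref{bcz}). The iterates are bounded in $C^1$, have equicontinuous derivatives, and contract in $C^0$, on a time interval controlled by the $C^1$ norm of the data. This gives a unique local solution, which continues as long as $\|z\|_1$ and $\epsilon$ stay small and $q$ stays in $\mathcal K$. By Sect. II it solves all the field equations.

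It remains to prove an a priori bound. Suppose that on $[0,T]$ we have $q\in\mathcal K$, $\epsilon\le\eta$ and $\|z\|_1\le\eta$, with $\eta$ small. The constants below do not depend on $\eta$ or $T$. By (\ref{Mdot}), $\dot L$ and $dq/d\tau$ are $O(\epsilon)$, and $\epsilon$ increases. Therefore
\begin{equation}\label{weight}
\varpi(\tau_1)\le e^{\nu(\tau-\tau_1)}\varpi(\tau)\quad\text{for }\tau_1\le\tau,\qquad \int_0^\tau e^{-2\nu(\tau-\tau_1)}\varpi(\tau_1)\,d\tau_1\le\frac{\varpi(\tau)}{\nu}.
\end{equation}
Let $\mathcal N$, $\mathcal N_0$ and $\mathcal N_1$ be the suprema over $[0,T]$ of $\|z\|_{L^2}/\varpi$, $\|z\|_0/\varpi$ and $\|z\|_1/\varpi$.

\emph{The $L^2$ estimate.} Taylor expansion of (\ref{system}), including the radial system, gives $z_\tau=\mathcal L_qz+O(\|z\|_1^2+\epsilon)$ in the $C^0$ norm. To restore the linear boundary condition, let $\tilde z$ be $z$ with
\[
\varsigma(\tau)=\left[B(z_+,q)-z_+\,\partial_{z_+}B(0,q)\right]_{x=1}
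\]
subtracted from its component $z_-$. We have $\varsigma=O(\|z\|_0^2)$ and $d\varsigma/d\tau=O(\|z\|_1^2+\epsilon)$. So $\tilde z$ satisfies the linearized boundary condition, and $\tilde z_\tau=\mathcal L_q\tilde z+O(\eta\|z\|_1+\epsilon)$.

Put $\mathcal E=\mathcal E_q(\tilde z,\tilde z)$. The change of $q$ in the coefficients contributes $O(\epsilon\mathcal E)$ to $d\mathcal E/d\tau$, and the motion of $x_{\rm in}$ contributes a nonpositive term. By (\ref{lyap}),
\[
\frac{d\mathcal E}{d\tau}\le-4\nu\mathcal E+C\mathcal E^{1/2}\left(\eta\|z\|_1+\epsilon\right).
\]
Integrating and using (\ref{weight}), we obtain
\begin{equation}\label{low}
\mathcal N\le C(1+\eta\,\mathcal N_1).
\end{equation}

\emph{The derivative estimate.} The derivative lost in (\ref{low}) is recovered by a damping estimate. This strategy comes from the stability theory of hyperbolic balance laws; see \cite{RZ,Baerlin} for recent versions. Subtracting the steady equations from (\ref{system}) gives
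\begin{equation}\label{zeq}
\mathcal D_iz_i=g_i+O(\epsilon),\qquad g_i=G_i|_{\epsilon=0}-\lambda_i\bar U_i',
\end{equation}
where the remainder is $O(\epsilon)$ in the $C^1$ norm. The function $g_i$ is smooth in $(x,q,Y-\bar Y,z)$ and vanishes when $Y=\bar Y$ and $z=0$. Let $g_{ij}(x,q)$ be its derivative with respect to $z_j$ there. Differentiating (\ref{zeq}) in $x$ and using (\ref{Yest}), we get
\[
\mathcal D_iz_i'=-\kappa_iz_i'+\sum_{j\ne i}g_{ij}z_j'+O(\mathfrak r),\qquad \kappa_i=\bar\lambda_i'-g_{ii},\qquad \mathfrak r=\|z\|_0+\eta\|z\|_1+\epsilon.
\]
For $C^1$ solutions this holds in integrated form along characteristics \cite{Bressan}. The speeds are distinct, and (\ref{zeq}) gives $\mathcal D_iz_j=(\bar\lambda_i-\bar\lambda_j)z_j'+O(\mathfrak r)$. The coupling between the derivatives can therefore be removed:
\begin{equation}\label{Theta}
\Theta_i=z_i'-\sum_{j\ne i}\frac{g_{ij}\,z_j}{\bar\lambda_i-\bar\lambda_j}\qquad\text{satisfies}\qquad \mathcal D_i\Theta_i=-\kappa_i\Theta_i+O(\mathfrak r).
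\end{equation}

The speed $\bar\lambda_-$ is negative everywhere. For $i=0$ and $i=+$, the speed $\bar\lambda_i$ has one zero $x_i(q)$, at the horizon and at the sonic point respectively. We claim that
\begin{equation}\label{redshift}
\kappa_i=2\bar\lambda_i'>0\qquad\text{at }x=x_i.
\end{equation}
For $i=0$, equation (\ref{dilaton}) shows directly that $g_{00}=-\bar\lambda_0'$. For $i=+$, let $\bm J$ be the Jacobian of the conserved densities in (\ref{euler}) with respect to $(w_+,w_-)$. Put $\bm\lambda=\operatorname{diag}(\bar\lambda_+,\bar\lambda_-)$ and $\bm z=(z_+,z_-)$. At fixed metric, the linearization of the conservation laws is $(\bm J\bm z)_\tau+(\bm J\bm\lambda\bm z)'=0$. The gas block of $(g_{ij})$ is thus $-\bm\lambda'-\bm J^{-1}\bm J'\bm\lambda$, so $g_{++}=-\bar\lambda_+'$ where $\bar\lambda_+=0$. In both cases $\bar\lambda_i$ is a positive multiple of the corresponding $P$, so $\bar\lambda_i'(x_i)>0$. This proves (\ref{redshift}).

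After decreasing $\nu$ if necessary, we can choose $d>0$ such that $\kappa_i\ge2\nu$ for $|x-x_i|\le d$. Outside this interval, and for small $\eta$, the distance $|x-x_i(q)|$ increases along an $i$-characteristic at a rate bounded below. Each such characteristic therefore spends a bounded time outside the interval. A characteristic of the family $i=-$ crosses the whole domain in bounded time. So along every characteristic,
\begin{equation}\label{damp}
\exp\left(-\int_{\tau_1}^\tau\kappa_i\right)\le Ce^{-2\nu(\tau-\tau_1)}.
\end{equation}

For $i=0$ and $i=+$, backward characteristics stay in the domain until $\tau=0$. Equations (\ref{weight}), (\ref{Theta}) and (\ref{damp}) then give
\[
|\Theta_i|\le C(1+\mathcal N_0+\eta\,\mathcal N_1)\,\varpi.
\]
For $i=-$, a backward characteristic may instead end at $x=1$. Differentiating (\ref{bcz}) in $\tau$ and using (\ref{zeq}) gives $|\Theta_-|\le C(|\Theta_+|+\mathfrak r)$ there. The same bound then follows for $\Theta_-$. Hence
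\begin{equation}\label{high}
\mathcal N_1\le C(1+\mathcal N_0+\eta\,\mathcal N_1).
\end{equation}

\emph{End of the proof.} For every $\alpha>0$, interpolation gives $\mathcal N_0\le\alpha\,\mathcal N_1+C_\alpha\mathcal N$. We insert this and (\ref{low}) into (\ref{high}), and choose first $\alpha$ and then $\eta$ small. The result is $\mathcal N_1\le C_0$, with $C_0\ge1$ independent of $T$. Take $\epsilon_*=\eta/4C_0$. While $\epsilon\le\epsilon_*$ we then have $\|z\|_1\le\eta/2$, which improves the assumed bound. By continuity, the solution exists and obeys $\|z\|_1\le C_0\varpi$ until $\epsilon=\epsilon_*$ or $q$ leaves $\mathcal K$. This time is finite, because $\dot M$ is bounded below by a positive constant.

Equation (\ref{T1}) now follows from (\ref{Yest}). Equation (\ref{T2}) follows from (\ref{Mdot}), since $mn_\infty h_\infty=\rho_\infty+p_\infty$. Integrating (\ref{T2}) in $v$ gives (\ref{T3}), because
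\[
\int_0^v\epsilon\,dv\le C\,[M(v)-M_0],\qquad \int_0^vd_0e^{-\nu\tau}dv\le\frac{d_0L(v)}{\nu}\le CM(v).
\]
This completes the proof of the theorem.

\subsection{Behavior at the horizon}
The function $\bar F$ has a single, simple zero. By (\ref{T1}), and after decreasing $\epsilon_*$ if necessary, so does $F$. The evolving black hole thus has one apparent horizon in the domain, with area
\begin{equation}
4\pi R_A^2=8\pi\left(2M^2-Q^2\right)\left[1+O(\varpi)\right].
\end{equation}
The mass defined at the outer sphere therefore agrees, to this accuracy, with the mass inferred from the horizon.

For the steady flow we have $V=W=h_\infty/h_H$ at the horizon, so the enthalpy $h_H$ there is determined by
\begin{equation}\label{hH}
\frac{N(h_H)}{h_H}=\frac{\Lambda(b)}{4(1-b)h_\infty}.
\end{equation}
The left side increases with $h_H$ because $c<1$. For an ideal gas with $p=nk_BT$, equation (\ref{T1}) gives the compression and the temperature at the apparent horizon of the full solution:
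\begin{equation}
\frac{n_A}{n_\infty}=N(h_H)\left[1+O(\varpi)\right],\qquad \frac{T_A}{T_\infty}=\frac{h_H-1}{h_\infty-1}\left[1+O(\varpi)\right].
\end{equation}
Since $(1-b\xi)/(1-b)$ increases with $b$, so does the right side of (\ref{hH}). At leading order, a larger dilaton parameter lowers the accretion rate and makes the gas at the horizon denser and hotter.

\section{CONCLUSIONS AND DISCUSSIONS}
We have derived the growth law (\ref{law}) for a charged dilaton black hole from the coupled field equations. Approximate stationarity of the flow, which is assumed in the test-fluid and perturbative treatments, is here a consequence of the dynamics. The error depends on the current value of $mn_\infty M^2$ and does not accumulate with the accreted mass. The time at which a mass $M$ is reached is given to within $O(M)$. The charge is conserved, so $a/2M=Q^2/2M^2$ decreases and the black hole moves away from extremality.

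For the steady flow, the rate is finite and decreasing on the whole range $0\le a<2M$, and the constraint of \cite{Jia} does not hold. The adiabatic index matters near extremality in a different way. The rate stays positive for $\gamma\le4/3$, although the horizon area tends to zero, and it vanishes for $\gamma>4/3$.

The theorem has definite limits. It assumes spherical symmetry, isentropic gas and data near the steady flow. It describes the region inside the supplying sphere, with the boundary conditions (\ref{bc}). The constants depend on $L/M$, and we have not computed $\epsilon_*$. In particular, the gas inside the sphere must at each moment be light compared with the black hole, so the gas-dominated flows of \cite{Karkowski} are not covered. The proof also stops short of an exceptional value of $a/M$, where the sonic point can jump. How a growing black hole passes through such a value, and whether a shock then forms, remains open.

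\end{document}
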